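# Partitioning Hypergraphs via Graphs is Almost Optimal: Hyperedge Size, Imbalance, and Inapproximability

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the $\epsilon$-balanced $k$-way partitioning of hypergraphs with $n$ nodes and hyperedges of size at most $r$. Replacing the hyperedges by ordinary edges gives an $O(r\log n)$-approximation. We prove that this is almost the best possible: under the Exponential Time Hypothesis, no polynomial-time algorithm achieves a factor $r^{1-3\alpha}$ when $r=n^\alpha$. This holds for every $k\ge2$, every nontrivial $\epsilon\ge 0$, and hyperDAGs of maximal degree 2.

The bound survives if the algorithm may use an additional imbalance of $1/r$, and in this respect it is again almost optimal. As a by-product, the $n^{1/\mathrm{poly}\log\log n}$ bound of Papp, Anegg and Yzelman improves to $n^{1/6-\delta}$ under the same hypothesis and on the same class of inputs.

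## 1 Introduction

Balanced hypergraph partitioning models the distribution of a computation over $k$ processors. Nodes are operations, hyperedges are shared values, and cut hyperedges are communication. Papp, Anegg and Yzelman [1] showed that under the Exponential Time Hypothesis (ETH) the problem has no $n^{1/\mathrm{poly}\log\log n}$-approximation, even on hyperDAGs of degree 2.

Their theorem leaves two ways out. If every value is shared by at most $r$ operations, one can pass to a graph and lose only a factor of about $r$. If the balance constraint may be exceeded by $\eta$, recursive cutting loses only a factor of about $1/\eta$. We show that neither method can be improved substantially.

The paper contains the following results.

- Under ETH, there is no $r^{1-3\alpha}$-approximation on hyperDAGs of degree 2 with hyperedges of size at most $r=n^\alpha$. This holds even with additional imbalance $1/r$ (Theorem 4.1).
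- The same reduction excludes the factor $n^{1/6-\delta}$, and the factor $r^{1-\delta}$ for a range of subpolynomial $r$ (Corollary 4.3).
- Known techniques give the factors $O(r\log n)$ and $O(\eta^{-1}\log^2 n)$ (Lemma 5.1). So the best exponent of $r$ valid for all $r$ is 1, and the same holds for $1/\eta$.

## 2 Related work

The closest result is the main theorem of [1]. It builds on Manurangsi's ETH-hardness of Densest $k$-Subgraph [2]. Under the Hypergraph Dense vs. Random Conjecture, [1] also excludes the factor $n^{1/12-\delta}$, and $n^{1/16-\delta}$ for degree 2.

For bisection, Räcke, Schwartz and Stotz [3] give $\widetilde O(\sqrt n)$- and $\widetilde O(r)$-approximations, an almost-polynomial lower bound under ETH, and a lower bound of $n^{1/4-\delta}$ under Dense vs. Random. The last bound matches the threshold that Chlamtáč, Dinitz and Makarychev [4] identified for Minimum $k$-Union. The polynomial lower bounds in these papers rest on average-case or cryptographic assumptions. We know of no earlier ETH lower bound that matches the algorithms in $r$ or in $\eta$.

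Our reduction passes through a "rank one versus large rank" problem. Over finite fields, Guruswami, Ren and Tang [5] prove such gaps with moment matrices, following Khot and Saket. We need a much smaller instance, over a noncommutative ring.

Several other ingredients are borrowed:

- The evaluation maps are multivariate folded Wronskians [6].
- Lemma A.2 is a flat extension argument in the style of Curto and Fialkow [7].
- Routing, low-degree extension and composition come from the theory of PCPs.
- Isolating products with Behrend sets [8] is familiar from fast matrix multiplication.
- Appendix C dualizes the repeated extraction of Wigderson and Zuckerman [9], and it relies on the polynomial Freiman–Ruzsa theorem [10].
- The large block that fixes one color in Appendix D follows [1].

## 3 Preliminaries

### 3.1 Hypergraphs and partitioning

A hypergraph has $n$ nodes and maximal node degree $\Delta$. A partitioning into $k$ parts (colors) is *$\epsilon$-balanced* if each part has at most $(1+\epsilon)n/k$ nodes. Here $k\ge2$ and $0\le\epsilon<k-1$ are constants.

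If a hyperedge $e$ meets $\lambda_e$ parts, the *cut-net* cost is the number of $e$ with $\lambda_e>1$, and the *connectivity* cost is $\sum_e(\lambda_e-1)$. All results hold for both. The optimum is the least cost of an $\epsilon$-balanced partitioning.

By the sparsification lemma [11], ETH implies that 3-SAT with $m$ clauses cannot be decided in time $2^{o(m)}$. Throughout, $m$ is the number of clauses and is assumed large. Hidden constants may depend on all fixed parameters.

### 3.2 HyperDAGs

The *hyperDAG* of a directed acyclic graph has, for every non-sink node, one hyperedge consisting of that node and its immediate successors. As in [1, Appendix B], sinks generate no hyperedge.

## 4 Inapproximability result

**Theorem 4.1.** *Assume ETH. Fix $k\ge2$, $0\le\epsilon<k-1$ and $0<\alpha<1/3$, and let $r=n^\alpha$. No polynomial-time algorithm approximates the optimum within a factor $r^{1-3\alpha}$ on hyperDAGs with $\Delta=2$ and hyperedges of size at most $r$. This remains true if the algorithm may return an $(\epsilon+1/r)$-balanced partitioning.*

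The theorem follows from an unconditional, deterministic reduction.

**Lemma 4.2.** *Fix $k,\epsilon$, an integer $\kappa\ge2$ and $\delta>0$. From a 3-CNF formula one can compute, in time $\mathrm{poly}(n)$, a number $B>0$ and a hyperDAG with $n=2^{m^{1/2+o(1)}}$ nodes, $\Delta=2$ and hyperedges of size at most $n^{1/\kappa+\delta}$, such that:*

- *if the formula is satisfiable, some $\epsilon$-balanced partitioning has cost at most $B$;*
- *otherwise every $(\epsilon+n^{-1/\kappa-\delta})$-balanced partitioning has cost greater than $B\cdot n^{\frac{\kappa-1}{\kappa(\kappa+1)}-\delta}$.*

*Outline.* The full proof has four steps, one in each appendix.

A. We express the formula by linear equations and rank conditions on only $\mathrm{poly}\log\log m$ unknowns. The unknowns are difference operators. Such an operator has about $m$ coefficients but acts on a space of dimension about $\sqrt m$, and this makes the reduction subexponential.

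B. We turn this system into a family of linear maps. A solution gives a large subspace whose images are all small. Without a solution, every large subspace is mapped onto the whole target by some map.

C. We dualize and pass from subspaces to arbitrary sets. This gives a group and a small family of subgroups. A set that meets few of their cosets exists exactly when the formula is satisfiable.

D. The cosets become hyperedges, and the balance constraint forces the choice of such a set.

*Proof of Theorem 4.1.* Take $\kappa=\lfloor1/\alpha\rfloor+1$, so that $1/\kappa<\alpha\le1/(\kappa-1)$. Then
$$\frac{\kappa-1}{\kappa(\kappa+1)}\ge\alpha\,\frac{(\kappa-1)^2}{\kappa(\kappa+1)}>\alpha\Big(1-\frac3\kappa\Big)>\alpha(1-3\alpha).$$
For small $\delta$, the assumed algorithm distinguishes the two cases of Lemma 4.2. It therefore decides 3-SAT in time $2^{m^{1/2+o(1)}}$. ∎

**Corollary 4.3.** *Assume ETH and fix $k,\epsilon$ and $\delta>0$. On hyperDAGs with $\Delta=2$, no polynomial-time algorithm achieves*

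1. *the factor $n^{1/6-\delta}$;*
2. *the factor $r^{1-\delta}$ for hyperedges of size at most $r=2^{(\log n)^\gamma}$, for any fixed $1/2<\gamma<1$.*

The first part is Lemma 4.2 with $\kappa=3$. The second follows by padding, at the end of Appendix D.

## 5 Matching algorithms and remaining gaps

The next lemma only combines known methods. We include it for general $k$.

**Lemma 5.1.** *Suppose an $\epsilon$-balanced partitioning exists. In polynomial time one can find (i) an $O(r\log n)$-approximation, and (ii) for any $\eta>0$, an $(\epsilon+\eta)$-balanced partitioning of cost $O(\eta^{-1}\log^2n)$ times the optimum.*

*Proof.* (i) Replace each hyperedge by a path through its nodes. This changes all costs by a factor $O(r)$. Räcke [12] computes a distribution over polynomially many trees, with the nodes as leaves, whose cuts dominate those of the graph and exceed them by $O(\log n)$ in expectation. For fixed $k$, dynamic programming over the part sizes solves the problem on each tree.

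(ii) Guess the optimum $C$ and set $\phi=k^2C/(\eta n)$. The sparsity of a cut is its cost divided by the size of its smaller side, and it can be minimized within $O(\log n)$ [13]. Split pieces along cuts of sparsity $O(\phi\log n)$, deleting the cut hyperedges, until no piece has a cut of sparsity at most $\phi$. Charging each cut to its smaller side bounds the cost by $O(\phi n\log^2 n)$.

In an optimal partitioning, at most $\eta n/k$ nodes now differ from the most frequent color of their piece. So the pieces have an $(\epsilon+\eta)$-balanced coloring, which dynamic programming finds. ∎

Three gaps remain. We use ETH and not merely $\mathrm P\ne\mathrm{NP}$. We do not reach polylogarithmic $r$. In terms of $n$ alone, our exponent $1/6$ falls short of the $1/4$ predicted by Dense vs. Random.

## A Rank conditions over a skew polynomial ring

### A.1 Definitions and statement

Let $K$ be a field of characteristic 2 with $m\le|K|=O(m)$, and let $q$ generate $K^*$. Given a finite set of *axes*, let $\mathcal A$ be the $K$-algebra with two generators $x_l,\tau_l$ for each axis $l$. They satisfy $\tau_lx_l=qx_l\tau_l$, and generators of different axes commute.

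Write $X_l^i=x_l^{i_1}\tau_l^{i_2}$ for $i\in\mathbb N^2$, and $X^a=\prod_lX_l^{a_l}$. These monomials form a basis of $\mathcal A$. The *degree* of an element is the largest exponent of a single generator. All degrees will be $m^{o(1)}$, far below the order of $q$. Being a Noetherian domain, $\mathcal A$ has a division ring of fractions.

A division ring $\mathcal D\supseteq\mathcal A$ is *admissible* if $K$ is central in it and the centralizer of $\mathcal A$ is commutative. An element *avoids* $l$ if it commutes with $x_l$ and $\tau_l$.

The maps $u\mapsto y^{-1}uy$, for generators $y$, commute with each other. If $u$ avoids $l$, then $X_l^iu$ is an eigenvector for $y=x_l$ and $y=\tau_l$, with eigenvalues $q^{i_2}$ and $q^{-i_1}$. Decomposition into joint eigenvectors gives the following fact. It holds in $\mathcal D$, and in any left $\mathcal D$-space with a compatible right action of $\mathcal A$.

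**(E)** An expansion $u=\sum_iX_l^iu_i$ with all $u_i$ avoiding $l$ is unique. If $u$ has such an expansion for every $l$ in a set of axes, then $u=\sum_aX^au_a$ over these axes, with each $u_a$ avoiding all of them.

A *form* in unknowns $a_1,\dots,a_N$ is an expression $\sum_pC_pa_p$ with $C_p\in\mathcal A$. A *system* consists of equations "form $=0$", matrices of forms, and *avoidance constraints* "$a_p$ avoids $l$". Its *size* is the total number of unknowns, constraints and matrix entries.

A *solution* is a nonzero vector satisfying the equations and avoidance constraints. It is an *$R$-solution* if every matrix has rank at most $R$. It is *perfect* if it lies in $\mathcal A^N$ and every matrix is a column times a row over $\mathcal A$. The degree of a perfect solution includes these factors.

**Proposition A.1.** *Fix $R\ge2$. From a formula one can compute in polynomial time a system of size $(\log\log m)^{O(1)}$, without avoidance constraints, on $\nu\le\log m$ axes. Its coefficients have degree $O(d)$, where $d=m^{o(1)}$ and $(d\log^Cm)^\nu=m^{1/2+o(1)}$ for every constant $C\ge 0$. Moreover:*

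- *if the formula is satisfiable, there is a perfect solution of degree $O(d)$;*
- *otherwise there is no $R$-solution in any admissible division ring.*

### A.2 Slices

Fix a set $I$ of axes and put $E=\{0,\dots,d-1\}^2$. A *slice* is a partial map $\sigma$ from $I$ to $E$, and $|\sigma|$ is the size of its domain. We write $\sigma+(l,i)$ and $\sigma-l$ for adding and removing an axis.

An *array* is a function $f$ on $E^I$ whose values avoid all of $I$. Put
$$f[\sigma]=\sum_{a\supseteq\sigma}X^{a\setminus\sigma}f(a).$$
This element avoids the domain of $\sigma$.

The next lemma recovers arrays from their small slices. Let $J_0\ge R\ge2$, $J=2(R+1)J_0$ and $d>J$. Consider column vectors $g(\sigma,\chi)$ over $\mathcal D$, for $|\sigma|\le J$ and $\chi$ in a finite set, that satisfy
$$g(\sigma,\chi)=\sum_{i\in E}X_l^i\,g(\sigma+(l,i),\chi)\qquad(l\notin\operatorname{dom}\sigma,\ |\sigma|<J).\tag{1}$$
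For a monomial $G$ of degree less than $d$ on at most $J-|\sigma|$ axes of $I$, define
$$g(\sigma,G,\chi)=\sum_{\sigma'}X^{\sigma'\setminus\sigma}\,G\,g(\sigma',\chi),\tag{2}$$
where $\sigma'$ runs over the extensions of $\sigma$ to the axes of $G$. Extend this $K$-linearly in $G$.

**Lemma A.2.** *Let $g\neq0$. Suppose that for every $j$, the block matrix (2), with rows $|\sigma|\le j$ and columns $(G,\chi)$ with $G$ on at most $J-j$ axes, has rank at most $R$.*

*Then there are $j$ with $J_0\le j\le J/2-J_0$, a matrix $F$ of arrays with between 1 and $R$ columns, and vectors $g'(\chi)$, such that*
$$g(\sigma,G,\chi)=F[\sigma]\,G\,g'(\chi)$$
*whenever $|\sigma|$ and the total degree of $G$ are at most $j+J_0$. The matrices $F[\sigma]$ with $|\sigma|\le j$, stacked, have full column rank. The vectors $Gg'(\chi)$, side by side, have full row rank.*

*Proof.* Choose a nonzero $g(\sigma,\chi)$ with $|\sigma|$ minimal. We have $X_l^iX_l^s=q^{i_2s_1-i_1s_2}X_l^sX_l^i$, and the matrix of these scalars is a product of two invertible Vandermonde matrices in the tensor sense. So for each $l\in\operatorname{dom}\sigma$ there is $s_l\in E$ with $g(\sigma-l,X_l^{s_l},\chi)\ne0$.

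For another $l'\in\operatorname{dom}\sigma$, minimality gives $g(\sigma-l,X_{l'}^{s_{l'}},\chi)=X_{l'}^{s_{l'}}g(\sigma-l,\chi)=0$. This exhibits a diagonal submatrix of rank $|\sigma|$. Hence $|\sigma|\le R$.

Now restrict the matrix to rows with $|\sigma|\le j$ and columns of total degree at most $j$. For $j=J_0,2J_0,\dots,J/2$ the ranks are nondecreasing and lie between 1 and $R$. So the ranks agree for some $j$ and $j'=j+J_0$.

Let $\mathcal M$ be the left row space at level $j'$. It is spanned by the rows with $|\sigma|\le j$, and its elements are determined by the columns of total degree at most $j$. Write $\mu_\sigma$ for the block of rows of $\sigma$. These blocks satisfy (1). For $y\in\{x_l,\tau_l\}$ and $l\in\operatorname{dom}\sigma$, we also have $g(\sigma,yG,\chi)=y\,g(\sigma,G,\chi)$.

It follows that for every $\mu\in\mathcal M$, the function $(G,\chi)\mapsto\mu(yG,\chi)$ agrees, in total degree below $j'$, with a unique element of $\mathcal M$. Call this element $\mu y$. The relations of the generators hold on columns of total degree at most $j$, so this is a right action. Under it, $\mu_\sigma$ avoids $\operatorname{dom}\sigma$.

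By (E), $\mu_\sigma=\varphi[\sigma]$ for arrays $\varphi$ whose values lie in $\mathcal M$ and avoid $I$. These values span $\mathcal M$, so we can choose a basis among them. The coordinates of any vector avoiding $I$ then avoid $I$, by uniqueness of coordinates. Let $F$ collect the coordinates of $\varphi$.

Each basis vector satisfies $\mu(G,\chi)=G\mu(1,\chi)$. Let $g'(\chi)$ list the values $\mu(1,\chi)$. This gives the factorization, and the rank statements follow from the choice of $j$. ∎

**Lemma A.3.** *Consider a system whose avoidance constraints concern only axes in $I$, and let $d>2R(R+1)$. One can construct a system without avoidance constraints that is larger by a factor $(d|I|)^{O(1)}$ and has $O(1)$ more matrices. Degrees grow by $O(d)$. Moreover:*

- *a perfect solution of the old system, with unknowns of degree less than $d$ on $I$, gives a perfect solution of the new one;*
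- *an $R$-solution of the new system in $\mathcal D$ gives an $R$-solution of the old one in $\mathcal D$.*

*Proof.* Take $J_0=R$. The new unknowns are vectors $g(\sigma)$, intended as the slices of the old vector $a$. Impose (1) and the matrices of Lemma A.2.

For each $G$ on at most $J/2$ axes, impose the old equations on $g(\emptyset,G)$. Replace each old matrix by its copies on all these vectors, placed side by side. Replace "$a_p$ avoids $l$" by the equations $g_p((l,i),G)=0$ for $i\ne0$.

For the intended values we have $g(\sigma,G)=g(\sigma)G$, so perfect solutions are preserved.

Conversely, apply Lemma A.2. Some right linear combination of the vectors $Gg'$ is the first unit vector. The same combination shows that the first column of $F[\emptyset]$ satisfies all old constraints and rank bounds. This column is nonzero by (E). ∎

We also need a gadget that we call *extraction*. Let $Y_0$ be a form, and let $E'\subseteq E$. For the axes $l=1,2,\dots$ of $I$ in turn, add unknowns $Y_{l,i}$ that avoid $l$, impose the equation $Y_{l-1}=\sum_{i\in E}X_l^iY_{l,i}$, and put $Y_l=\sum_{i\in E'}X_l^iY_{l,i}$.

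By (E), the new unknowns are determined by $Y_0$ and vanish with it. If $Y_0=f[\emptyset]$ for an array $f$, then the last $Y_l$ is the part of $Y_0$ whose exponents all lie in $E'$.

### A.3 A robust problem on a grid

Let $h=3\cdot2^{\lceil(\log\log m)^2\rceil}$. In this subsection and the next, $\nu$ is the least integer with $h^\nu\ge3m$.

Place the three literals of each clause in consecutive cells of $\{0,\dots,h-1\}^\nu$ along the first axis. Let $\pi$ be a permutation of the cells that cycles through the occurrences of each variable. Every permutation of this grid can be written, in polynomial time, as $\pi_1\cdots\pi_{2\nu-1}$, where each factor changes only one coordinate [14].

Over any extension of $K$, the formula is therefore satisfiable exactly if there are functions $g_0,\dots,g_{2\nu-1}$ on the cells such that:

- $g_i=g_{i-1}\circ\pi_i$ and $g_{2\nu-1}=g_0$;
- for each clause, the product of the three differences between $g_0$ and the satisfying truth value is zero.

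Values other than 0 and 1 can be rounded arbitrarily. At a cell $b$, these are $2\nu+1$ equations of degree at most 3 in the values $g_i(b+v)$. Here $v$ ranges over the set $D_0$ of axis-parallel vectors of length less than $h$.

Identify $b$ with the point $q^b\in K^\nu$, and interpolate the $g_i$ and the coefficients of the equations. Each equation now says that a polynomial $\Phi(t)$, of degree less than $4h$ in each variable, vanishes on the cells. Equivalently,
$$\Phi(t)=\sum_l H_l(t)\prod_{0\le j<h}(t_l-q^j)\tag{3}$$
for further unknown polynomials $H_l$ of degree less than $4h$ in each variable.

A *codeword* is a tuple of functions on $\mathbb Z^\nu$, called its *letters*. It has one constant letter $f_0$. For each unknown polynomial $P$ and each $j$ modulo $\log_2|K|$, it has a letter $f_{P,j}(b)=P_j(q^{2^jb})$, where $P_j$ is any polynomial of degree less than $4h$ in each variable. There are $O(\nu^2\log m)$ letters. Let $\mathcal S$ be the vector space of codewords.

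The *local equations* at $b$ are:

- the identities (3) at $t=q^b$, written in the letters with $j=0$ and made homogeneous of degree 3 with $f_0$;
- $f_{P,j}(b)^2=f_{P,j+1}(b)f_0$ for all $P$ and $j$.

A satisfying assignment gives a codeword that satisfies all of them: take $f_0=1$ and $f_{P,j}(b)=P(q^b)^{2^j}$.

Let $\Gamma=\{0,\dots,h'-1\}^\nu$, where $h\log^5m\le h'\le m^{o(1)}$.

**Lemma A.4.** *If a nonzero codeword over an extension of $K$ satisfies the local equations on half of $\Gamma$, then the formula is satisfiable.*

*Proof.* If $f_0=0$, every letter vanishes on half of $\Gamma$, and so is zero by the Schwartz–Zippel lemma. Hence we may scale to $f_0=1$. The identities (3) have degree $O(h)$ in each variable and hold on half of $\Gamma$. So they hold identically. ∎

Put $L=2R+3$ and $R'=LR^2$. The *window* at $b$ is the set of functionals on $\mathcal S$ that evaluate a letter at $b+v$, where either $v\in D_0$, or $v\in\mathbb N^\nu$ with $\|v\|_1\le R'$.

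**Lemma A.5.** *Over an extension $\mathbb F$ of $K$, let*
$$\Theta(\lambda_1,\dots,\lambda_L)=A_1(\lambda_1)\cdots A_L(\lambda_L)$$
*be a nonzero multilinear function on $\mathcal S^*$, where the $A_i$ are linear maps into matrices of size at most $R\times R$. Suppose that for each $b\in\Gamma$:*

- *(T1) $\Theta$ is symmetric on the window at $b$;*
- *(T2) $\Theta$ vanishes on each local equation at $b$, multiplied up to degree $L$ by any members of that window.*

*Then the formula is satisfiable.*

*Proof.* The function $\Theta$ factors through $Q=\mathcal S^*/\bigcap_i\ker A_i$, which has dimension at most $R'$. Call $b$ *good* if its window spans $Q$.

Fix a letter. Its evaluation at $b$, as an element of $Q$, equals $P(\bar q^{\,b})$ for a $Q$-valued polynomial $P$ and a generator $\bar q$ of $K^*$. The $\mathbb F(t)$-spans of $\{P(\bar q^{\,v}t):v\in\mathbb N^\nu,\ \|v\|_1\le i\}$ grow strictly with $i$ until they are invariant under all shifts. This happens by $i=R'$.

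By Vandermonde, the invariant span contains every coefficient of $P$. So the window spans these coefficients except at the zeros of a nonzero minor, whose degree in each variable is at most $4hR'$. These zeros form at most a $4hR'\nu/h'$ fraction of $\Gamma$. Summing over the letters, at least half of the points are good.

By (T1) at a good point, $\Theta$ is symmetric. It is thus a functional on the polynomials of degree $L$ on $\mathcal S$. Let $\mathfrak a$ be the homogeneous ideal of polynomials all of whose multiples of degree $L$ are killed by $\Theta$. By (T2), $\mathfrak a$ contains the local equations at all good points.

The Hilbert function $H(i)$ of the quotient by $\mathfrak a$ is the rank of $\Theta$ split after position $i$. So $1\le H(i)\le R$ for $i\le L$. We use two theorems [15], both for the case $H(i)\le i$:

- Macaulay: $H(i+1)\le H(i)$.
- Gotzmann: if $H(i+1)=H(i)$, then the quotient by the ideal generated by $\mathfrak a_{\le i}$ has constant Hilbert polynomial $H(i)$.

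By the first, equality occurs for some $R+2\le i<L$. By the second, $\mathfrak a_{\le i}$ has a nonzero common zero over $\overline{\mathbb F}$. Now apply Lemma A.4. ∎

### A.4 Encoding the grid

Behrend's construction [8] efficiently gives a set $A\subseteq\{0,\dots,d-1\}$ of size $d^{1-o(1)}$ in which $a_0+\dots+a_L=(L+1)a$ forces all $a_i=a$. Take the least $d$ with $h':=|A|^2\ge h\log^5m$. Then $d=h^{1/2+o(1)}$.

Identify $\{0,\dots,h'-1\}$ with $A^2\subseteq E$. Letters become arrays supported on $\Gamma=(A^2)^\nu$. An array is a valid letter exactly if each of its axis-parallel lines satisfies certain $K$-linear *line checks*, which express the support and the degree bound.

Set $J_{L+1}=LR'$ and $J_i=2(R+1)J_{i+1}$. In this subsection every slice also carries the name of a letter. We introduce unknowns $w(\sigma_1,\dots,\sigma_L)$ for $|\sigma_i|\le J_i$, intended as $f[\sigma_1]\cdots f[\sigma_L]$. We impose the following.

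- **(W0)** As the value of one $\sigma_i$ on one axis varies, $w$ satisfies the line checks of that letter.
- **(W1)** Equation (1) holds in position $i$ for each axis $l$ that lies in the domains of $\sigma_1,\dots,\sigma_{i-1}$.
- **(W2)** $w$ avoids every axis that lies in all $L$ domains.
- **(W3)** For each $i$ and $j\le J_i$ there is a matrix. Its rows are $(\sigma_1,\dots,\sigma_i)$, with $|\sigma_i|\le j$ and $|\sigma_{i'}|\le J_{i'}/2$ for $i'<i$. Its columns are $(G,\sigma_{i+1},\dots,\sigma_L)$, with $G$ of degree less than $d$ on at most $J_i-j$ axes. Its entries are
$$\sum X^{\sigma_1'\setminus\sigma_1}\cdots X^{\sigma_i'\setminus\sigma_i}\,G\,w(\sigma_1',\dots,\sigma_i',\sigma_{i+1},\dots,\sigma_L),$$
summed over the extensions of $\sigma_1,\dots,\sigma_i$ to the axes of $G$.

The intended values satisfy (W0)–(W2). For them, the entry in (W3) is $f[\sigma_1]\cdots f[\sigma_i]\cdot G\,f[\sigma_{i+1}]\cdots f[\sigma_L]$, so each matrix is a column times a row.

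**Lemma A.6.** *Let $w$ be an $R$-solution of (W0)–(W3) in an admissible ring, and let $\mathbb F$ be the centralizer of $\mathcal A$. Then $w=A_1[\sigma_1]\cdots A_L[\sigma_L]$ whenever all $|\sigma_i|\le J_{L+1}$. Here the $A_i$ are matrices of codewords over $\mathbb F$, of size at most $R\times R$, and they define a nonzero $\Theta$.*

*Proof.* We allow $w$ to be a column vector and induct on the number of positions. With no positions left, (W2) says that the entries of $w$ lie in $\mathbb F$. This vector is absorbed into $A_L$.

Otherwise apply Lemma A.2 to the first position, with $J_0=J_2$, treating the letter name as part of the row index. We get $w(\sigma_1,\chi)=F[\sigma_1]w'(\chi)$ for $|\sigma_1|\le j+J_2$, with $w'\ne0$.

The line checks in (W0) also hold after $G$ is inserted by (2). Since the vectors $Gw'(\chi)$ have full row rank, $F$ satisfies these checks. So $A_1=F$ is a matrix of codewords.

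It remains to verify the conditions for $w'$. The stack of the $F[\sigma_1]$ with $|\sigma_1|\le j$ has a left inverse, which gives (W0).

For $|\sigma_1|\le j$, an entry of a later matrix (W3) of $w$ equals $F[\sigma_1]$ times the corresponding entry for $w'$. Indeed, $|\sigma_1'|\le j+J_2$, and $F[\sigma'_1]$ avoids the axes of $G$. The same left inverse gives the rank bounds.

Given an axis $l$, extend all these $\sigma_1$ to $l$. The resulting stack still has a left inverse, and it avoids $l$. This gives (W1) and (W2).

Finally, no nonzero vector over $\mathbb F$ is killed by all values of $F$. So the product stays nonzero. ∎

We now enforce (T1) and (T2). They consist of $h^{O(1)}$ families of equations
$$\sum_\mu C_\mu(b)\,\Theta_\mu(b)=0\qquad(b\in\Gamma).\tag{4}$$
Here $\mu$ is an $L$-tuple of letters with offsets, $\Theta_\mu(b)$ is the value of $\Theta$ on the corresponding members of the window at $b$, and $C_\mu$ is a known array over $K$ supported on $\Gamma$.

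Let $\Lambda$ be the set of at most $LR'$ axes on which some offset of $\mu$ is nonzero. A shifted letter $f'$ arises from $f$ by interpolation along these axes. Hence $f'[\emptyset]=\sum_{\operatorname{dom}\sigma=\Lambda}P_\sigma f[\sigma]$ for known elements $P_\sigma$ that involve only $\Lambda$.

By Lemma A.6, the form $w_\mu=\sum P_{\sigma_1}\cdots P_{\sigma_L}w(\sigma_1,\dots,\sigma_L)$ equals the product of the $L$ shifted matrices $A_i'[\emptyset]$. Put $Y_0=\sum_\mu C_\mu[\emptyset]w_\mu$. By the choice of $A$, the coefficient of $X^{(L+1)b}$ in $Y_0$ is a power of $q$ times the left side of (4). We apply extraction, with degree bound $(L+1)d$ and $E'=\{(L+1)i:i\in A^2\}$, and require the result to be zero.

In an $R$-solution we must have $w\neq 0$, since $w$ determines all other unknowns. Lemmas A.6 and A.5 then show that the formula is satisfiable. Conversely, a satisfying assignment gives a perfect solution.

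After Lemma A.3, we have a system of size $h^{O(1)}$, with $O(1)$ matrices and no avoidance constraints, that has both properties in Proposition A.1.

### A.5 Shrinking the system

Index the unknowns, equations, rows and columns by $\{0,1\}^s$, where $s=O((\log\log m)^2)$. Unused unknowns are required to be zero.

Add $2R+3$ blocks of $s$ new axes, called $u,y_0,\dots,y_R,y'_0,\dots,y'_R$. For $p\in\{0,1\}^s$, let $u^p$ be the corresponding monomial in the $x$-generators of the block $u$, and likewise for the other blocks.

The main new unknown is $\hat a$, intended as $\sum_pu^pa_p$. We require that it avoids all $y$- and $y'$-axes. For each axis $l$ of $u$, we require $\hat a=a'_l+x_la''_l$, with new unknowns $a'_l,a''_l$ that avoid $l$. By (E), any solution has $\hat a=\sum_pu^pa_p$, where the $a_p$ lie in the centralizer $\mathcal D'$ of the new axes. The ring $\mathcal D'$ is admissible for the old axes.

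Let $\psi=\sum C_pa_p$ be a form whose coefficients do not involve $u$, and write $\mathbf 1=(1,\dots,1)$. Extraction applied to $(\sum_p C_pu^{\mathbf 1-p})\hat a$ yields $u^{\mathbf 1}\psi(a)$, at the price of $O(s)$ unknowns. We use this to impose:

- the single equation $u^{\mathbf 1}\sum_py_0^p\psi_p(a)=0$, where the $\psi_p$ are the old equations;
- for each old matrix $M$, the $(R+1)\times(R+1)$ matrix with entries $u^{\mathbf 1}\sum_{p,p'}y_i^p\,(y'_j)^{p'}M_{pp'}(a)$.

Perfect solutions are clearly preserved. Conversely, take an $R$-solution. Then $a\ne0$, and the old equations hold by (E).

Suppose that $M(a)$ has rank greater than $R$. As $y$ ranges over $\{0,1\}^s$, the vectors $(y^p)_p$ form a basis. So the new matrix, without the factor $u^{\mathbf 1}$, becomes invertible over $\mathcal D'$ under some $0/1$ substitution. It is therefore injective over the polynomial ring $\mathcal D'[y,y']$, and invertible over its fractions inside $\mathcal D$. This is a contradiction.

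The new system has size $O(s)$. Its avoidance constraints concern only the new axes, on which the intended unknowns have degree at most 2. Lemma A.3, with a constant degree bound, gives a system of size $s^{O(1)}$.

There are now $O(\log m/(\log\log m)^2)$ axes, and only $O(s)$ of them are new. Together with $d=h^{1/2+o(1)}$, this gives $(d\log^Cm)^\nu=m^{1/2+o(1)}$. Proposition A.1 follows. ∎

## B From rank conditions to subspaces

Write $\beta=1/\kappa$ and $\rho=2/(\kappa+1)$.

**Proposition B.1.** *For every $\kappa\ge2$ and $\eta>0$ there is a constant $t\ge2$ with the following property. In time $\mathrm{poly}(m)\,2^{m^{o(1)}}$ one can compute $K$-spaces $U,V$ of dimension $m^{1/2+o(1)}$ and a family $\Pi$ of $2^{m^{o(1)}}$ linear maps $U^t\to V$ such that:*

- *if the formula is satisfiable, some subspace $W$ with $\dim W\ge(\beta-o(1))\dim U$ has $\dim\pi(W^t)\le(\rho+\eta)\dim V$ for all $\pi\in\Pi$;*
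- *otherwise, for every subspace $H$ with $\dim H\ge\eta\dim U$, some $\pi\in\Pi$ has $\pi(H^t)=V$.*

### B.1 Construction

Choose a large $R$, and then a much larger $c$ of the form $2^j-1$. Put
$$c'=\lfloor(\kappa+1)c/2\rfloor-R,\qquad c''=c+\lfloor\kappa c/R\rfloor.$$
We choose the constants so that $c''/c'<\rho+\eta$. Take $K$ containing the field with $c+1$ elements, and apply Proposition A.1.

Add a new unknown for each product $C_pa_p$ in the system. Then all matrix entries are $K$-linear forms, and all equations read $\xi'(a)=C\xi(a)$ with $K$-linear $\xi,\xi'$ and $C\in\mathcal A$. Include the trivial equations $a_p=1\cdot a_p$. There are $N=(\log\log m)^{O(1)}$ unknowns.

Take central variables $z_{ijp}$ for $i\le\kappa c$, $j\le c$ and $p\le N$. The ring $\mathcal A[z]$ acts on $\mathcal P=K[x,z]$, with $\tau_l$ substituting $qx_l$ for $x_l$. Let $\ell=\lceil\log m\rceil$ and $b=d\ell^2$. Let $\mathcal P_0$ consist of the polynomials of degree less than $d\ell^6$ in each $x_l$ and of total degree at most $\ell$ in $z$. Put
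$$U=\mathcal P_0^{\kappa c},\qquad V=K^{c'b^\nu}.$$

**Symmetries.** Let $\mathcal G\le GL_c(K)$ be generated by the cyclic shift and by $\mathrm{diag}(1,\zeta,\dots,\zeta^{c-1})$, where $\zeta$ has order $c$. This finite group spans all $c\times c$ matrices.

For $g\in\mathcal G$, put $\hat g=I_\kappa\otimes g$. Let $\theta_g$ substitute $\hat g^{-1}z_pg$ for each matrix $z_p=(z_{ijp})_{i,j}$. These substitutions commute and have order dividing $c$, so they are simultaneously diagonalizable over $K$. The group acts on $U$ by $g\cdot w=\hat g\,\theta_g(w)$.

**Jets.** The *jet* of $w\in U$ is the column $\mathrm{jet}(w)$ consisting of $w$ and all $\partial w/\partial z_{ijp}$. We use the following matrices on jets, where $e_i$ denotes a unit vector:

- the projection to $w$;
- the projections $\partial_{ijp}$, and their combinations $\partial_{ij\xi}=\sum_p\xi_p\partial_{ijp}$;
- $D_{ii'}=\sum_{j,p}z_{i'jp}\partial_{ijp}-e_iw_{i'}$.

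**Plans.** A *plan* maintains a list of such matrices, a set of *live* coordinates, and a map $\Phi$ onto the live coordinates. Initially all $\kappa c$ coordinates are live, $\Phi$ is the identity, and the list holds the projection to $w$ and all $D_{ii'}$. There are two kinds of steps.

(a) Choose a live $i$. Either take $A=\partial_{ijp}$ and $u=e_i$, or choose another live $i'$ and an equation $\xi'=C\xi$ and take $A=\partial_{ij\xi}+\partial_{i'j\xi'}$ and $u=e_i+e_{i'}C$. Add $A$ to the list. Then compose $\Phi$ with the projection along $u$ that removes coordinate $i$ and fixes the other live unit vectors.

(b) Choose $j$, distinct live $i_0,\dots,i_R$, and an $(R+1)\times(R+1)$ submatrix $(\xi_{ss'})$ of a matrix of the system. Add the $R+1$ matrices $\sum_s\partial_{i_sj\xi_{ss'}}$ to the list.

A plan has at most $(\kappa-1)c/2$ steps (a) and at most $\kappa c/R$ steps (b). It ends by selecting $c'$ live coordinates. Composing the list with $\Phi$ and this selection gives $O(1)$ matrices $A_s$ over $\mathcal A[z]$, of degree $O(d)$. We pad with zero matrices so that all plans have equally many.

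For each plan and each $K$-point $(x_0,z_0)$, the family $\Pi$ contains the map
$$(w_{s,g})\longmapsto\Big(\Big(\tau^v\sum_sA_s\,\mathrm{jet}\Big(\sum_{g\in\mathcal G}g\cdot w_{s,g}\Big)\Big)(x_0,z_0)\Big)_{v\in\{0,\dots,b-1\}^\nu}.$$

Let $F=K(x,z)$, and let $\mathcal D$ be the division ring of fractions of $\mathcal A[z]$. It is admissible, because the centralizer of $\mathcal A$ is its center. It contains the ring $F[\tau]$, which acts on $F$. The *order* of an element of $F[\tau]$ is its largest exponent of a $\tau_l$.

**Lemma B.2.** *The kernel in $\mathcal P_0$ of a nonzero element of $F[\tau]$ of order $O(d\ell^4)$ has dimension $o(\dim\mathcal P_0)$.*

*Proof.* Clear denominators and write the operator as $\sum_\mu\mu\,p_\mu(\tau)$, over monomials $\mu$ in $x,z$. Fix a monomial order and take the largest $\mu$ that occurs. If $x^az^{a'}$ is the leading monomial of an element of the kernel, then $p_\mu(q^a)=0$. By Schwartz–Zippel, this holds for only an $O(\nu/\ell^2)$ fraction of the monomials. ∎

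### B.2 The satisfiable case

Let $a$ be a perfect solution. Put $Z=(\sum_pz_{ijp}a_p)_{i,j}$ and $W=U\cap Z\mathcal P^c$. The space $W$ is invariant under $\mathcal G$.

Lowering the degree bounds on $f\in\mathcal P_0^c$ by $O(d)$ in each $x_l$, and by 1 in $z$, ensures $Zf\in U$. This loses an $o(1)$ fraction of the dimension.

Choose $p$ with $a_p\ne0$, and grade by total degree in $z_{11p},\dots,z_{ccp}$. If $Zf=0$, the top part of $f$ is killed by $a_p$. By Lemma B.2, the kernel of $Z$ is negligible. So $\dim W\ge(\beta-o(1))\dim U$.

Modulo $Z\mathcal P^c$, the matrix $\partial_{ij\xi}$ sends $\mathrm{jet}(Zf)$ to $e_i\xi(a)f_j$, and $D_{ii'}$ sends it to zero. A step (a) thus contributes a multiple of $u$, which $\Phi$ kills. A step (b) contributes multiples of a single column over $\mathcal A$.

Hence, on $W^t$, the sum over $s$ lies in $Z'\mathcal P^{c''}$ for a matrix $Z'$ of degree $O(d)$ that depends only on $a$ and the plan. The output on $Z'f$ is a linear function of the values $(\tau^vf)(x_0,z_0)$ with all $v_l<b+O(d)$. So
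$$\dim\pi(W^t)\le c''(b+O(d))^\nu\le(\rho+\eta)\dim V.$$

### B.3 The unsatisfiable case

Because of the inner sum over $g$, we may replace $H$ by $\sum_gg\cdot H$. So assume that $H$ is invariant under $\mathcal G$.

A *relation* is a row over $F[\tau]$, of order at most $2b$, that kills $\mathrm{jet}(w)$ for all $w\in H$. Let $\mathcal W$ be the right $\mathcal D$-space of columns killed by all relations. Let $T_0$ be its projection to the part $w$.

**Lemma B.3.** $\dim T_0\ge c$.

*Proof.* Suppose first that $T_0=0$. Choose relations $\lambda_1,\dots,\lambda_s$ that form a basis of the left $\mathcal D$-span of all relations. Then $s=O(N)$. The span contains the unit row of each coordinate $w_i$. After this coordinate is deleted, the span has dimension $s-1$, so it is determined by $s-1$ of the remaining coordinates.

Put $b'=b\ell^2$. The $sb'^\nu$ rows $\tau^v\lambda_j$, with all $v_l<b'$, are independent over $F$. Their restrictions to those $s-1$ coordinates lie in an $F$-space of dimension $(s-1)(b'+2b)^\nu<sb'^\nu$. So some nonzero combination involves $w_i$ only. Lemma B.2, applied for every $i$, gives $\dim H=o(\dim U)$. This contradiction shows $T_0\ne0$.

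We have $\mathrm{jet}(g\cdot w)=Q_g\theta_g(\mathrm{jet}(w))$ for a matrix $Q_g$ over $K$ that acts as $\hat g$ on the part $w$. If $\lambda$ is a relation, so is $\theta_g^{-1}(\lambda Q_g)$. Hence $T_0$ is stable under $y\mapsto\hat g\theta_g(y)$.

Take a nonzero $y\in T_0$ with entries in $\mathcal A[z]$. Use coordinates for $z$ that diagonalize all $\theta_g$, and let $y_0\in\mathcal A^{\kappa c}$ be the coefficient of the leading $z$-monomial of $y$. The vector $\hat g\theta_g(y)$ has the same leading monomial, with coefficient a nonzero scalar times $\hat gy_0$.

Since $\mathcal G$ spans all matrices, suitable $K$-combinations give $c$ vectors in $T_0$ whose leading coefficients are nonzero and have disjoint supports. Comparing leading terms shows that these vectors are independent. ∎

**Lemma B.4.** *Some plan has $\sum_sA_s\mathcal W=\mathcal D^{c'}$.*

*Proof.* Let $T$ be the sum of the spaces $\Phi A\mathcal W$ over the current list. We claim that while $T$ has codimension greater than $R$ in the live space, some step (a) increases $\dim T$, or some step (b) increases it by more than $R$.

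Suppose that no step (a) does so. Choose $R+1$ live coordinates whose unit vectors are independent modulo $T$. Fix $\omega\in\mathcal W$ with some entry $w_{i^*}\ne0$.

For every step (a) on the chosen coordinates we have $u\notin T$, and so $\Phi A\omega\in T+u\mathcal D$. The first kind of step gives elements $a_{ijp}\in\mathcal D$ with
$$\Phi\partial_{ijp}\omega\equiv e_ia_{ijp}\pmod T.$$
Write $a_{ij}=(a_{ijp})_p$. The second kind gives $\xi'(a_{i'j})=C\xi(a_{ij})$ for every equation and all chosen $i\ne i'$. By the trivial equations, $a_{ij}=a_j$ does not depend on $i$. So each $a_j$ satisfies all equations.

Since $\Phi D_{ii^*}\omega\in T$, we have $\sum_{j,p}z_{i^*jp}a_{jp}=w_{i^*}\ne0$. So some $a_j$ is nonzero. It is not an $R$-solution, so it makes some $(R+1)\times(R+1)$ submatrix invertible. The corresponding step (b) increases $\dim T$ by at least $R+1$. This proves the claim.

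Perform such steps until the codimension is at most $R$. There are at most $\kappa c/R$ steps (b). If there are $s$ steps (a), then $c+s\le\dim T\le\kappa c-s$ by Lemma B.3, and so $s\le(\kappa-1)c/2$. At the end $\dim T\ge\kappa c-s-R\ge c'$, so $T$ projects onto some $c'$ coordinates. ∎

Take this plan, and consider its $\dim V$ outputs before evaluation at $(x_0,z_0)$. An $F$-linear dependence among them on $H^t$ would be a nonzero row $\lambda$, of order less than $b$, such that every $\lambda A_s$ is a relation. Then $\lambda$ would kill $\sum_sA_s\mathcal W=\mathcal D^{c'}$, which is impossible.

So the matrix of outputs on a basis of $H^t$ has a nonzero maximal minor. Its total degree is at most $m^{1/2+o(1)}<|K|$, so it is nonzero at some $K$-point. For this point, $\pi(H^t)=V$. Proposition B.1 follows. ∎

## C From subspaces to sets

**Proposition C.1.** *Fix $\kappa\ge2$ and $\delta>0$. In time $\mathrm{poly}(M)$ one can compute an abelian group $\mathbb G$ of size $M=2^{m^{1/2+o(1)}}$ and a family $\mathcal Y$ of at most $M^{o(1)}$ subgroups, each of size between $M^{\beta-\delta}$ and $M^{\beta+\delta}$. With $P=\lceil M^{1-\beta}\rceil$:*

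- *if the formula is satisfiable, some set $S$ of size $P$ has $|S+Y|\le M^{1-\beta+\rho\beta+\delta}$ for all $Y\in\mathcal Y$;*
- *otherwise every set $S$ of size at least $P/4$ has $|S+Y|\ge M^{1-\delta}$ for some $Y\in\mathcal Y$.*

### C.1 Sets with few linear combinations

The polynomial Freiman–Ruzsa theorem [10] states that a set $A$ in an $\mathbb F_2$-space with $|A+A|\le Q|A|$ is covered by $2Q^{12}$ cosets of a subgroup of size at most $|A|$. Together with the Balog–Szemerédi–Gowers theorem and Ruzsa's triangle inequality [16], it gives the following.

**(F)** Let $|A|,|A'|\le s$ and $Q\ge2$. Suppose that some $s^2/Q$ pairs in $A\times A'$ have at most $s$ distinct sums. Then a coset of a subgroup of size at most $s$ contains $s/Q^{O(1)}$ elements of $A$.

Let $G$ be a large finite $K$-space and let $\theta>0$ be a constant. We write $X\lesssim Y$ for $X\le|G|^{O(\theta)}Y$, where the hidden constant depends only on $t$.

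**Lemma C.2.** *Let $F\subseteq G^t$ have size $\gtrsim s^t$. Suppose that every nonzero $K$-linear combination of the $t$ coordinates takes $\lesssim s$ values on $F$. Then there is a $K$-subspace $H$ with $|H|\lesssim s$ such that a coset of $H^t$ contains $\gtrsim|F|$ points of $F$.*

*Proof.* Treat the coordinates $i=1,\dots,t$ in turn. Discard the points whose $i$-th value occurs less than half as often as the average value. Coordinate $i$ and any other coordinate still take $\gtrsim s^2$ pairs of values, with $\lesssim s$ sums. By (F), a coset of a subgroup $H_i$ of size $\lesssim s$ contains $\gtrsim s$ of the values. Keep only the points over this coset, which form a fraction $\gtrsim1$.

The remaining set has density $\gtrsim1$ in a coset of $H_1\times\dots\times H_t$. So its image under any linear map has density $\gtrsim1$ in the image of that coset. Therefore $|H_1+\lambda H_i|\lesssim s$ for all $i\ne1$ and $\lambda\in K^*$.

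Consider the metric
$$\operatorname{dist}(X,X')=2\log|X+X'|-\log|X|-\log|X'|$$
on subgroups. All the groups $\lambda H_i$ are within distance $O(\theta)\log|G|$ of each other.

The function $X\mapsto\sum_{\lambda\in K^*}\operatorname{dist}(X,\lambda H_1)$ is submodular, so it has a unique largest minimizer $H$. By uniqueness, $H$ is invariant under $K^*$, and so it is a $K$-subspace. All terms of the sum at $H$ are equal. Comparing with $X=H_1$ gives $\operatorname{dist}(H,H_1)=O(\theta)\log|G|$.

Hence $|H|\lesssim s$, and each coset of an $H_i$ is covered by $\lesssim1$ cosets of $H$. Take the most popular coset of $H^t$. ∎

### C.2 Growing a set

Apply Proposition B.1 with a small $\eta$. Choose $\theta$ much smaller, depending on $\eta$ and $t$. Put $J=\lceil1/\theta\rceil+1$, $T=t^J$ and $\mathbb G=(U^*)^T$.

An *elementary* subgroup is the image of a map $V^*\to(U^*)^t\to\mathbb G$. The first map is the transpose of some $\pi\in\Pi$, and the second is given by a matrix in $K^{T\times t}$. There are at most $2^{m^{o(1)}}$ elementary subgroups.

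**Lemma C.3.** *Let the formula be unsatisfiable, and let $0<|S|\le M^{1-3\eta}$. Then, for some $p\ge1$, a sum $Y$ of $p$ elementary subgroups satisfies $|S+Y|\ge|S|\,|V|^{(1-\eta)p}$.*

*Proof.* For a subspace $\Lambda\le K^T$, the *$\Lambda$-fibers* of a set are its nonempty intersections with the cosets of $\Lambda\otimes U^*$. A fiber has *rate* $a$ if its size is $|\Lambda\otimes U^*|^a$. Let $Q=m^{O(1)}$ be twice the number of subspaces of $K^T$.

*Choosing a scale.* Take the largest $j$ for which there are $S_j\subseteq S$ of size at least $|S|/Q^j$, and $\Lambda$ of dimension $t^{J-j}$, such that all $\Lambda$-fibers of $S_j$ have rate at most $a:=1-3\eta-j\theta$. The value $j=0$ qualifies. Since rates are nonnegative, $j<J$.

Repeatedly delete any fiber of rate at most $a-\theta$ along any $\Lambda'$ of dimension $t^{J-j-1}$. By the maximality of $j$, fewer than $|S|/Q^{j+1}$ points are deleted for each $\Lambda'$. So a set $S'$ of size at least $|S|/(2Q^j)$ remains.

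*Structure of a fiber.* Write $\Lambda\otimes U^*=G^t$, where $G=(U^*)^{t^{J-j-1}}$. Let $F$ be a $\Lambda$-fiber of $S'$, translated into $G^t$.

For each nonzero $\lambda\in K^t$, the set $F$ meets every coset of $\lambda\otimes G$ in either no points or at least $|G|^{a-\theta}$ points. By induction, its fibers along $i$ independent directions have at least $|G|^{i(a-\theta)}$ points. Since $|F|\le|G|^{ta}$, Lemma C.2 applies with $s=|G|^a$. It gives a subspace $H$ with $\dim H^\perp\ge2\eta\dim G$.

*Choosing $Y$.* Start with $H_0=H^\perp$, a subspace of a power of $U$. While $\dim H_i\ge\eta\dim G$, some coordinate projection of $H_i$ has dimension at least $\eta\dim U$. By Proposition B.1, this projection followed by some $\pi$ maps $H_i^t$ onto $V$. Let $H_{i+1}\le H_i$ be the common kernel of the $t$ components of this map. Its codimension in $H_i$ is at most $t\dim V$.

We obtain $p=\lceil\eta\dim G/(t\dim V)\rceil\le m^{o(1)}$ maps. Each vanishes on all later spaces $H_i^t$, so together they send $(H^\perp)^t$ onto $V^p$. The image $Y\le G^t$ of the transpose is a sum of $p$ elementary subgroups. It has size $|V|^p$ and meets $H^t$ only in zero. Hence $|F+Y|\gtrsim|F|\,|V|^p$.

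*Combining the fibers.* There are at most $2^{m^{o(1)}}$ choices of $Y$, and different fibers stay disjoint when $Y$ is added. So some $Y$ has
$$|S+Y|\ge|S|\,|V|^p\,|G|^{-O(\theta)}\,2^{-m^{o(1)}}.$$
Since $|V|^p\ge|G|^{\eta/t}$, the lemma follows for small $\theta$. ∎

*Proof of Proposition C.1.* Put
$$p^*=\Big\lfloor\frac{\log(4M^\beta)}{(1-\eta)\log|V|}\Big\rfloor\le m^{o(1)}.$$
Let $\mathcal Y$ consist of the sums of at most $p^*$ elementary subgroups that have size at least $M^{\beta-3\eta}$. Each has size at most $|V|^{p^*}\le M^{\beta+O(\eta)}$.

Suppose the formula is unsatisfiable. We may assume $|S|=\lceil P/4\rceil$. Apply Lemma C.3 repeatedly until the set has more than $M^{1-3\eta}$ elements. The total growth is at most $4M^\beta$, so at most $p^*$ elementary subgroups are used. Their sum has size at least $M^{1-3\eta}/|S|$, so it lies in $\mathcal Y$.

Suppose the formula is satisfiable. Shrink $W$ if necessary, so that its dimension lies between $(\beta-\eta)\dim U$ and $\beta\dim U$. The subgroup $\mathbb W=(W^\perp)^T$ then has between $M^{1-\beta}$ and $M^{1-\beta+\eta}$ elements.

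An elementary subgroup coming from $\pi$ has dimension at most $\dim\pi(W^t)$ modulo $\mathbb W$. So every $Y\in\mathcal Y$ satisfies
$$|\mathbb W+Y|\le|\mathbb W|\,|V|^{(\rho+\eta)p^*}\le M^{1-\beta+\rho\beta+O(\eta)}.$$
Take any $S\subseteq\mathbb W$ of size $P$. Choosing $\eta$ small compared with $\delta$ completes the proof. ∎

## D Proof of the main reduction

We prove Lemma 4.2. Apply Proposition C.1 with a small $\delta<\beta/2$, and put $D=|\mathcal Y|$. If $D=0$, the formula is satisfiable and we output a trivial instance. So assume $D\ge1$.

### D.1 The hyperDAG

Build a graph with three kinds of vertices:

- the *elements* of $\mathbb G$;
- the *cosets* of each $Y\in\mathcal Y$;
- the vertices of a *cube* $\{0,1\}^\omega$, where $\omega$ is the least integer such that $2^\omega$ is at least $P$ and at least the number of cosets.

Join each element to its $D$ cosets. Join each coset to a separate cube vertex, and include all edges of the cube.

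The hypergraph has a node for each edge of this graph and a *private* node for each vertex. Each vertex gives a hyperedge, consisting of its private node and its incident edges. Then $\Delta=2$. Arcs from each private node to the rest of its hyperedge form a DAG with exactly this hyperDAG.

So far there are $n_0=(1+o(1))M(D+1)$ nodes. Put
$$C=n_0-P(D+1),\qquad n=\lceil kC/(1+\epsilon)\rceil.$$
Since $1\le1+\epsilon<k$, we have $n_0\le n\le kC$ and $\lfloor(1+\epsilon)n/k\rfloor=C$. Add $n-n_0$ isolated nodes. Then $n=M^{1+o(1)}$, and all hyperedges have size at most $M^{\beta+\delta}+2$.

### D.2 The satisfiable case

Take $S$ from Proposition C.1. Color red the $P(D+1)$ nodes in the hyperedges of the elements of $S$. Color the other $C$ non-isolated nodes blue. The isolated nodes fit into the non-blue parts, because $n\le kC$.

Only the cosets that meet $S$ are cut, and each of them sees two colors. The cost is at most
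$$B:=D\cdot M^{1-2\beta+\rho\beta+2\delta}.$$

### D.3 The unsatisfiable case

Take an $(\epsilon+n^{-\beta-\delta})$-balanced partitioning with $x$ cut hyperedges. Every part has at most $C+o(P)$ nodes. Suppose that $x\le P/\omega^3$.

In the cube, a set containing at most half of the vertices has at least as many outgoing edges as vertices. Adjacent uncut hyperedges have the same color. So the color classes of uncut cube vertices that contain at most half of the cube have total size at most $\omega x$. It follows that all but $(\omega+1)x$ cube hyperedges are entirely of one color, which we call blue.

A coset hyperedge with a non-blue node is either cut or shares a non-blue node with its cube vertex. So there are at most $(\omega+2)x$ such cosets. In particular, only $O(\omega^2x)=o(P)$ non-isolated non-blue nodes lie outside the element hyperedges.

By the balance constraint, at least $P(D+1)-o(P)$ non-isolated nodes are non-blue. So at least $P-o(P)$ element hyperedges contain a non-blue node. At most $x$ of them are cut. Hence the set $S$ of elements whose hyperedges are entirely non-blue has size at least $P/4$.

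Every coset that meets $S$ contains a non-blue node. By Proposition C.1, there are at least $M^{1-\beta-2\delta}$ such cosets, and so $(\omega+2)x\ge M^{1-\beta-2\delta}$.

Thus, whether or not $x\le P/\omega^3$,
$$x\ge M^{1-\beta-2\delta-o(1)}\ge B\cdot n^{\beta(1-\rho)-4\delta-o(1)}.$$
Finally, $\beta(1-\rho)=\frac{\kappa-1}{\kappa(\kappa+1)}$. Replacing $\delta$ by $\delta/5$ proves Lemma 4.2. ∎

### D.4 Subpolynomial hyperedges

For the second part of Corollary 4.3, enlarge the cube to dimension $\omega=\lceil((\beta+2\delta)\log_2M)^{1/\gamma}\rceil$. Then $\omega=m^{1/(2\gamma)+o(1)}=o(m)$. In particular $\omega=M^{o(1)}$, so the analysis above still applies to $\epsilon$-balanced partitionings.

Now $n=2^{o(m)}$ and $r=2^{(\log n)^\gamma}=M^{\beta+2\delta+o(1)}$, so all hyperedges have size at most $r$. The gap is still $M^{\beta(1-\rho)-4\delta-o(1)}$. As a power of $r$, its exponent tends to 1 when $\kappa\to\infty$ and $\delta\kappa\to0$. ∎
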